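\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title[Invariant measure selection by noise: a short proof]
{Invariant measure selection by noise\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mattingly and Pardoux proved that, for a conservative quadratic system in
$\R^3$ with weak damping and weak degenerate noise, the invariant measures
converge to a single absolutely continuous limit as the perturbation
vanishes. We give a short proof of their theorem which works with the
stationary densities and constructs no limiting process. One energy identity
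is used twice. Before the limit it bounds the densities in $L^2$. After the
limit it shows that solutions of the limiting equation have a strict sign or
vanish, which gives uniqueness and positivity together.
\end{abstract}

\maketitle

\section{Introduction}

A system with conserved quantities has many invariant measures. A little
noise, balanced by a little damping, typically leaves only one, and it is
natural to ask whether that measure converges when the perturbation is
switched off. With a single conserved quantity the question belongs to the
averaging theory of Freidlin and Wentzell \cite{FW}. For PDEs it has been
studied by Kuksin \cite{K04,K13}.

Mattingly and Pardoux \cite{MP} answered it for a system in $\R^3$ with two
conserved quantities. They average along the periodic orbits and obtain a
two--dimensional SDE whose coefficients degenerate at the heteroclinic orbits.
That SDE has several solutions. They single out the relevant one by an
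occupation time estimate, prove its uniqueness by a time change and a Girsanov
transformation with singular drift, and then establish its unique ergodicity.
Barret and Raimond \cite{BR}, following Barret and von Renesse \cite{BvR},
later obtained an averaging principle by Dirichlet forms, and applied it to an
example based on \cite{MP}. The hard step there is the regularity of the
limiting form, which requires a study of weighted Sobolev spaces on the space
of orbits.

For a class of equations which includes this model, Bedrossian and Liss
\cite{BL} proved upper and lower bounds on the stationary densities, uniform
in the size of the perturbation, by hypoelliptic Moser and De Giorgi
iterations. These bounds show that each accumulation point has a positive
density, but not that there is only one. More recently, Sznitman and Widmayer
\cite{SW} combined estimates of this kind with averaging to identify the
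limiting energy--enstrophy process in a Galerkin model with random stirring.

The proof given here uses none of these results, and it contains no analysis
near the heteroclinic orbits. Once the invariant measure is known to have a
smooth density, convergence follows from integration by parts, the Poincar\'e
inequality on a square and weak compactness in a Hilbert space. Two
observations make this possible. The first is that the flux through the
horizontal planes can be bounded with one explicit test function, and this
takes the place of a hypoelliptic estimate. The second is that the damping
generates the dilations of $\R^3$, which map first integrals to first
integrals. As a result the limiting equation can be written without any
derivative in the unforced direction, and can be tested against truncations of
its own solutions.

Several of the ideas are borrowed. Removing a large incompressible drift by
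testing against Sobolev first integrals is the method of Berestycki, Hamel and
Nadirashvili \cite{BHN}; see \cite{KL} for a recent application to stationary
densities. Closing an energy identity with an interpolation inequality goes
back to Nash \cite{Nash}, and the $L^2$ bound which we obtain in this way also
follows from \cite{BL}. The sign argument is adapted from the treatment of
noncoercive elliptic problems by Droniou and V\'azquez \cite{DV}. Its last
step, in which an indicator function is shown to be constant, resembles the
rigidity arguments of \cite{GIMV,BL}.

\section{Model System}\label{sec:model}

For $\xi=(x,y,z)\in\R^3$, the unperturbed equation is
\begin{equation}\label{ode}
 \dot\xi_t=b(\xi_t),\qquad b(\xi)=(yz,\,xz,\,-2xy).
\end{equation}
The field $b$ is quadratic, with $\dv b=0$ and $b\cdot\xi=0$. Hence its flow
$\varphi_t$ is defined for all time, preserves Lebesgue measure and $|\xi|$,
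and satisfies $\varphi_t(r\xi)=r\varphi_{rt}(\xi)$ for $r>0$.

We call $g\in L^1_{\rm loc}(\R^3)$ a \emph{first integral} if
$g\circ\varphi_t=g$ almost everywhere, for each $t$. This is equivalent to
$b\cdot\nabla g=0$ in the sense of distributions, because
\[
 \frac{d}{dt}\int g\,(u\circ\varphi_t)=\int g\;b\cdot\nabla(u\circ\varphi_t),
 \qquad u\in C_c^\infty(\R^3).
\]
Radial functions are first integrals. So are products and Borel functions of
first integrals, when they are locally integrable. Finally, if $g$ is a first
integral then so are its dilations
\[
 g_s(\xi)=g(e^{-s}\xi),\qquad s\in\R .
\]

Fix $\sigma_1,\sigma_2>0$ and independent standard Brownian motions
$W^{(1)},W^{(2)}$. For $\e>0$ the perturbed equation is
\begin{equation}\label{sde}
 d\xi^\e_t=\big(b(\xi^\e_t)-\e\xi^\e_t\big)\,dt
 +\sqrt\e\,\big(\sigma_1dW^{(1)}_t,\ \sigma_2dW^{(2)}_t,\ 0\big).
\end{equation}
Its generator is $L_\e=b\cdot\nabla+\e L$, where
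\[
 L=\tfrac12D\cdot D-\xi\cdot\nabla,\qquad
 D=(\sigma_1\partial_x,\sigma_2\partial_y).
\]
We write $H$ for the Hilbert space $\{g\in L^2(\R^3):Dg\in L^2(\R^3)\}$.

Unmarked integrals are over $\R^3$ with respect to Lebesgue measure, and $C$
denotes constants which depend only on $\sigma_1$ and $\sigma_2$. A
\emph{cutoff} is a nonnegative radial function in $C_c^\infty(\R^3)$. We fix a
cutoff $\chi$ which is nonincreasing in $|\xi|$ and equal to $1$ near the
origin, and set $\chi_R=\chi(\cdot/R)$ for $R\ge1$. As $R\to\infty$ we have
$\chi_R\uparrow1$, while $D\chi_R$ and $L\chi_R$ are uniformly bounded and
tend to $0$ pointwise.

\section{Main Results}

The following are Theorems 3.1 and 3.2 of \cite{MP}. The first is standard,
and the second is the selection theorem.

\begin{theorem}\label{thm:eps}
Let $\e>0$. Equation \eqref{sde} has exactly one invariant probability measure
$\mu^\e$. It has a density $p^\e$ which is smooth and strictly positive on
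$\R^3$.
\end{theorem}

\begin{theorem}\label{thm:main}
As $\e\to0$, the measures $\mu^\e$ converge weakly to a probability measure
$\mu$ which is invariant under the flow of \eqref{ode}. The limit has a
density $p$ with respect to Lebesgue measure, and $p$ is positive outside
$\{x=y\}\cup\{x=-y\}$.
\end{theorem}

The proof identifies $p$ as the only probability density which solves the
limiting equation of Section~\ref{sec:limit}. The convergence of the conserved
quantities as processes, an intermediate result in \cite{MP}, is neither used
nor reproved.

Section~\ref{sec:eps} proves Theorem~\ref{thm:eps}. Section~\ref{sec:energy}
establishes the energy identity. It is applied to $p^\e$ in
Section~\ref{sec:bound} and to the limiting equation in
Section~\ref{sec:limit}. Section~\ref{sec:proof} deduces
Theorem~\ref{thm:main}, and adds that $p$ is smooth and pointwise positive
outside the two planes.

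\section{The Invariant Measure with Noise}\label{sec:eps}

We use two classical facts about an operator $M=\frac12D\cdot D+Y\cdot\nabla$,
where $Y$ is a smooth vector field on $\R^3$.
\begin{enumerate}
\item[(a)] (H\"ormander \cite{Hor}.) If $\partial_x$, $\partial_y$, $Y$ and
their iterated brackets span $\R^3$ at each point, and $c$ is a constant, then
every distribution $u$ with $Mu+cu=0$ is smooth.
\item[(b)] (Strong maximum principle \cite{Hill,SV}.) If $u\ge0$ is smooth and
$Mu\le0$, then the set $\{u=0\}$ is invariant under translations in $x$ and
$y$, and under the forward flow of $Y$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
We have $L_\e|\xi|^4=\e L|\xi|^4\le\e(C-|\xi|^4)$. Hence \eqref{sde} defines a
nonexplosive Feller process with $\E_\xi|\xi^\e_t|^4\le e^{-\e t}|\xi|^4+C$,
and the Krylov--Bogolyubov theorem provides an invariant probability measure.
Let $\mu^\e$ be any such measure. By invariance and Jensen's inequality,
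\[
 \int(|\xi|^4\wedge N)\,d\mu^\e
 \le\int\big((e^{-\e t}|\xi|^4+C)\wedge N\big)\,d\mu^\e .
\]
Letting $t\to\infty$ and then $N\to\infty$ gives
\begin{equation}\label{moment}
 \int|\xi|^4\,d\mu^\e\le C .
\end{equation}

Invariance also gives $\int L_\e u\,d\mu^\e=0$ for $u\in C_c^\infty$. This
says that $M\mu^\e+3\mu^\e=0$ with $Y=\xi-b/\e$. Since
$[\partial_y,[\partial_x,Y]]=(2/\e)\partial_z$, fact (a) shows that $\mu^\e$
has a smooth density $p^\e$, which solves
\begin{equation}\label{FP}
 \tfrac12D\cdot Dp^\e+\dv(\xi p^\e)=\tfrac1\e\,b\cdot\nabla p^\e .
\end{equation}
As $Mp^\e=-3p^\e\le0$, fact (b) shows that $\{p^\e=0\}=\R^2\times Z$ for a
closed set $Z\ne\R$. The vertical component $z+2xy/\e$ of $Y$ takes both signs
on every horizontal plane, so by (b) again $Z$ is open. Thus $Z$ is empty.

All invariant probability measures are therefore equivalent. Distinct ergodic
ones are mutually singular, so the ergodic decomposition gives uniqueness.
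\end{proof}

\section{An Energy Identity}\label{sec:energy}

Let $g\in H$ have compact support. Differentiating
$\int p^\e g_s=\int e^{3s}p^\e(e^s\xi)g(\xi)\,d\xi$ and using \eqref{FP}, we
find
\begin{equation}\label{dilate}
 \frac{d}{ds}\int p^\e g_s=\int\dv(\xi p^\e)\,g_s
 =\frac12\int Dp^\e\cdot Dg_s+\frac1\e\int g_s\;b\cdot\nabla p^\e .
\end{equation}
We will apply this only when the last term vanishes. This leads to the
relation
\begin{equation}\label{weak}
 \frac{d}{ds}\bigg|_{s=0}\int q\,g_s=\frac12\int Dq\cdot Dg ,
\end{equation}
which is understood to include the existence of the derivative. For smooth $g$
it says that $\int q\,Lg=0$, but it makes sense without any regularity of $q$
or $g$ in the variable $z$.

For $k>0$ define $T_k(r)=r^+\wedge k$ and $\beta_k(r)=\int_0^rT_k(t)\,dt$. The
function $\beta_k$ is nonnegative, convex and $C^1$, and
\begin{equation}\label{beta}
 rT_k(r)-\beta_k(r)=\tfrac12T_k(r)^2,\qquad
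 0\le kr^+-\beta_k(r)\le\tfrac12k^2 .
\end{equation}

\begin{lemma}\label{lem:energy}
Let $q\in L^1$ with $q,Dq\in L^2_{\rm loc}$, let $k>0$, and put $f=T_k(q)$.
Suppose that \eqref{weak} holds with $g=\psi f$ for every cutoff $\psi$. Then
for every cutoff $\psi$,
\begin{equation}\label{local}
 \int\psi\,|Df|^2=3\int\psi f^2+2\int\beta_k(q)\,L\psi .
\end{equation}
Moreover
\begin{equation}\label{global}
 \int|Df|^2=3\int f^2<\infty .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
We follow the usual proof of the chain rule for convex functionals
\cite{Brezis}. Put $q^s(\xi)=e^{3s}q(e^s\xi)$ and $g=\psi f$. For each $\xi$
the convex function $r\mapsto\beta_k(r)-f(\xi)r$ is minimal at $r=q(\xi)$.
Hence
\[
 \int\psi\,\big(\beta_k(q^s)-fq^s\big)
 =\int\psi_s\,e^{-3s}\beta_k(e^{3s}q)-\int q\,g_s
\]
is minimal at $s=0$. The first integral on the right can be differentiated
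under the integral sign, since for $|s|\le1$ the derivative of its integrand
is bounded by a multiple of $|q|$. The second is differentiable at $0$ by
assumption. Their derivatives at $0$ must agree, which by \eqref{beta} and
\eqref{weak} means
\[
 \frac32\int\psi f^2-\int\beta_k(q)\;\xi\cdot\nabla\psi
 =\frac12\int Dq\cdot D(\psi f).
\]
Since $Df=\one_{\{0<q<k\}}Dq$ and $fDq=D\beta_k(q)$, the right side equals
\[
 \frac12\int\psi\,|Df|^2-\frac12\int\beta_k(q)\,D\cdot D\psi .
\]
This proves \eqref{local}. Both $f^2$ and $\beta_k(q)$ are at most
$k|q|\in L^1$, so taking $\psi=\chi_R$ and letting $R\to\infty$ gives
\eqref{global}.
\end{proof}

\section{A Uniform Bound on the Densities}\label{sec:bound}

\begin{proposition}\label{prop:bound}
The family $\{p^\e:0<\e\le1\}$ is bounded in $H$.
\end{proposition}

The proof rests on two lemmas. The first concerns the downward velocity
$V=2xy+\e z=-L_\e z$.

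\begin{lemma}\label{lem:flux}
For $0<\e\le1$, the function $m(z)=\int_{\R^2}V^2p^\e\,dx\,dy$ satisfies
$\|m\|_{L^2(\R)}\le C$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:flux}]
Let $0\le\gamma\in C_c^\infty(\R)$, let
$\Gamma(z)=\int_{-\infty}^z\gamma(t)\,dt$, and put $F=V\,\Gamma(z)$. Then
\[
 L_\e F=\Gamma\,L_\e V-\gamma V^2,\qquad
 L_\e V=2z(x^2+y^2)-4\e xy-\e V .
\]
The function
\[
 L_\e(\chi_RF)=\chi_RL_\e F+\e F\,L\chi_R+\e\,DF\cdot D\chi_R
\]
has $\mu^\e$--integral zero, and is bounded by a multiple of $1+|\xi|^4$
uniformly in $R$. By \eqref{moment} we may let $R\to\infty$, and we obtain
\[
 \int_\R\gamma\,m\,dz=\int\Gamma\,L_\e V\,d\mu^\e\le C\int_\R\gamma\,dz .
\]
Thus $m\le C$ almost everywhere. Since also
$\int_\R m\,dz=\int V^2d\mu^\e\le C$, the lemma follows.
\end{proof}

The second is a weighted inequality of Nash type in the plane.

\begin{lemma}\label{lem:nash}
If $0\le f\in H^1(\R^2)$, $c\in\R$ and $h>0$, then
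\[
 \|f\|_{L^2(\R^2)}\le2h\,\|\nabla f\|_{L^2(\R^2)}
 +256\,h^{-5}\int_{\R^2}(2xy+c)^2f\,dx\,dy .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:nash}]
Tile the plane by squares $Q$ of side $h$ parallel to the axes. Let
$E\subset Q$ be the set where $|x|\ge h/4$ and $|y+c/(2x)|\ge h/4$. Its area
is at least $h^2/4$, and $|2xy+c|\ge h^2/8$ on $E$. Let $a$ be the mean of $f$
over $Q$ and let $d=\|f-a\|_{L^2(Q)}$. Then
\[
 \frac{ah^2}4\le\int_Ef+\int_Q|f-a|\le64\,h^{-4}\int_Q(2xy+c)^2f+hd ,
\]
and therefore
\[
 \|f\|_{L^2(Q)}\le ah+d\le5d+256\,h^{-5}\int_Q(2xy+c)^2f .
\]
The Poincar\'e inequality gives $d\le(h/\pi)\|\nabla f\|_{L^2(Q)}$. We
conclude by taking the $\ell^2$ norm over the squares, and bounding the
$\ell^2$ norm of the last term by its $\ell^1$ norm.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let $f=T_k(p^\e)$. For every cutoff $\psi$ we have $\dv(\psi b)=0$, so
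\[
 \int\psi f\;b\cdot\nabla p^\e=\int\psi\;b\cdot\nabla\beta_k(p^\e)=0 .
\]
By \eqref{dilate} at $s=0$, Lemma~\ref{lem:energy} applies to $q=p^\e$. Hence
$\|Df\|_2=\sqrt3\,\|f\|_2<\infty$.

Apply Lemma~\ref{lem:nash} to $f(\cdot,\cdot,z)$ for almost every $z$, with
$c=\e z$ and $h=(\sigma_1\wedge\sigma_2)/8$, and take the $L^2$ norm in $z$.
Since $f\le p^\e$, Lemma~\ref{lem:flux} gives
\[
 \|f\|_2\le\tfrac14\|Df\|_2+C\|m\|_{L^2(\R)}\le\tfrac12\|f\|_2+C .
\]
So $\|f\|_2$ and $\|Df\|_2$ are bounded independently of $k$ and $\e$. Let
$k\to\infty$ and use monotone convergence.
\end{proof}

\section{The Limiting Equation}\label{sec:limit}

We say that $q\in L^1\cap H$ \emph{solves the limiting equation} if $q$ is a
first integral and \eqref{weak} holds for every compactly supported first
integral $g\in H$. The solutions form a vector space.

\begin{proposition}\label{prop:sign}
If $q$ solves the limiting equation, then either $q>0$ almost everywhere or
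$q\le0$ almost everywhere.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
Let $f_k=T_k(q)$ and let $\psi$ be a cutoff. Then $\psi f_k$ is a compactly
supported first integral in $H$, so Lemma~\ref{lem:energy} applies. By
\eqref{local} and \eqref{global},
\[
 \bigg|\int\frac{\beta_k(q)}k\,L\psi\bigg|
 \le\frac{3\|\psi\|_\infty}k\int f_k^2
 \le3\|\psi\|_\infty\int(q^+\wedge k).
\]
As $k\to0$ the right side tends to $0$, because $q\in L^1$, while
$\beta_k(q)/k\to q^+$ uniformly by \eqref{beta}. Hence $\int q^+L\psi=0$. We
may therefore replace $\beta_k(q)$ by $\beta_k(q)-kq^+$ in \eqref{local}, and
\eqref{beta} yields
\[
 \int\psi\,|D(f_k/k)|^2\le3\int\psi+\int|L\psi| .
\]

Now let $k\to0$ once more. The functions $f_k/k$ converge boundedly to
$\theta=\one_{\{q>0\}}$. On any ball, $D(f_k/k)$ is bounded in $L^2$ and
vanishes outside the set $\{0<q<k\}$, whose measure in that ball tends to $0$.
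By the Cauchy--Schwarz inequality, $D(f_k/k)\to0$ in $L^1_{\rm loc}$. Thus
$\partial_x\theta=\partial_y\theta=0$ as distributions.

Since $\theta$ is a first integral, it follows that
$0=b\cdot\nabla\theta=-2xy\,\partial_z\theta$. Applying
$\partial_x\partial_y$ gives $\partial_z\theta=0$. So $\theta$ is almost
everywhere constant, which is the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:bound}, every sequence $\e_n\to0$ has a subsequence
along which $p^\e$ converges weakly in $H$ to some $p\ge0$. By \eqref{moment},
no mass escapes to infinity. Hence $p$ is a probability density, and along the
subsequence $\int u\,p^\e\to\int u\,p$ for every bounded measurable $u$.

We check that $p$ solves the limiting equation. For $u\in C_c^\infty$,
\[
 \int p^\e\;b\cdot\nabla u=-\e\int p^\e Lu\longrightarrow0 ,
\]
so $p$ is a first integral. Next let $g\in H$ be a compactly supported first
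integral. The same is true of each $g_s$, so the last term of \eqref{dilate}
vanishes for all $s$. Integrating \eqref{dilate} in $s$ and passing to the
limit by bounded convergence, we get
\[
 \int p\,g_s-\int p\,g=\frac12\int_0^s\bigg(\int Dp\cdot Dg_t\bigg)dt .
\]
The map $t\mapsto Dg_t$ is continuous in $L^2$, so differentiation at $s=0$
gives \eqref{weak}.

Proposition~\ref{prop:sign} now shows that $p>0$ almost everywhere. If
$\tilde p$ is any probability density solving the limiting equation, then
$p-\tilde p$ is a solution with integral zero, and the same proposition forces
$p=\tilde p$. The limit is therefore independent of the subsequence, and
$\mu^\e$ converges weakly to $\mu=p\,d\xi$ as $\e\to0$. The measure $\mu$ is
invariant under $\varphi_t$ because both $p$ and Lebesgue measure are. After a
change on a null set, $p$ is positive everywhere. \qed

\medskip

The positivity in Theorem~\ref{thm:main} also holds in a stronger, pointwise
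sense. This is the only place where the second conserved quantity $x^2-y^2$
appears.

\begin{proposition}\label{prop:smooth}
On $\{|x|\ne|y|\}$ the density $p$ has a smooth version, and this version is
strictly positive.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
The maps $(x,y,z)\mapsto(-x,-y,z)$ and $(x,y,z)\mapsto(y,x,z)$ preserve the
model, up to exchanging $\sigma_1$ and $\sigma_2$. So it suffices to treat
$\Omega=\{x>|y|\}$. There we use the coordinates
$(w,\eta,z)=(x^2-y^2,\sqrt2\,y,z)\in(0,\infty)\times\R^2$, in which
\[
 b\cdot\nabla=\sqrt2\,x\,(z\partial_\eta-\eta\partial_z).
\]
Thus the first integrals on $\Omega$ are the functions invariant under the
rotations $R_\alpha$ of the $(\eta,z)$ plane.

Write $d\xi=J\,dw\,d\eta\,dz$, and let $A$ be the formal adjoint of $JL$ with
respect to $dw\,d\eta\,dz$. For $u\in C_c^\infty(\Omega)$, the function
$\bar u=\int_0^{2\pi}u\circ R_\alpha\,d\alpha$ is a smooth compactly supported
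first integral, so $\int p\,L\bar u\,d\xi=0$ by \eqref{weak}. Since
$p\circ R_\alpha=p$, this says that $\bar Ap=0$ in the sense of distributions,
where
\[
 \bar Av=\int_0^{2\pi}\big(A(v\circ R_\alpha)\big)\circ R_{-\alpha}\,d\alpha .
\]
This is a second order differential operator with smooth coefficients. The
second order part of the integrand is given by a nonnegative quadratic form
which vanishes only on multiples of $d(z\circ R_{-\alpha})$. No nonzero
covector is such a multiple for all $\alpha$, so $\bar A$ is elliptic. By
elliptic regularity $p$ is smooth in $\Omega$. By Hopf's maximum principle
\cite[Section 3.2]{GT}, a nonnegative solution of $\bar Ap=0$ on the connected
set $\Omega$ is either strictly positive or identically zero. The second case
is excluded because $p>0$ almost everywhere.
\end{proof}

\begin{remark}
The case of an additional independent noise $\sqrt\e\,\sigma_3\,dW^{(3)}$ in
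the $z$ direction, with $\sigma_3>0$, is left open in \cite{MP}. The present
proof covers it, with
$D=(\sigma_1\partial_x,\sigma_2\partial_y,\sigma_3\partial_z)$. In
Section~\ref{sec:eps} the operator is now elliptic. Lemmas~\ref{lem:flux} and
\ref{lem:nash} are replaced by Nash's inequality
$\|f\|_2^{10/3}\le C\|\nabla f\|_2^2\|f\|_1^{4/3}$ on $\R^3$ \cite{Nash},
which together with \eqref{global} and $\|f\|_1\le1$ gives
Proposition~\ref{prop:bound}. The remaining arguments apply as before.
\end{remark}

\end{document}
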